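\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Normalized Orbit Frames and Jensen Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a density criterion for the normalized orbit of a normal operator to be a frame. It comes from an interpolation theorem for Bergman spaces with an arbitrary radial measure: density less than one is sufficient, and density at most one is necessary. We determine exactly when the strict inequality is also necessary. This is the case for all doubling weights and all log-concave weights.
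\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

In dynamical sampling, a vector is recovered from its inner products with the iterates $T^ng$ of a bounded operator. For normal $T$ it is known when these iterates form a frame. The operator must be diagonal, its eigenvalues $\lambda_j$ must satisfy Carleson's condition, and the coordinates of $g$ must have size $(1-|\lambda_j|^2)^{1/2}$ \cite{ACMT,ACCMP}.

No such description has been available for the normalized iterates
\[
x_n=\frac{T^ng}{\|T^ng\|},\qquad n\ge0.
\]
They never form a frame when $T$ is self-adjoint \cite{ACCMP}. Krishtal and Pfander \cite{KP} found the first normal example. Tian then determined which essential spectra \cite{T1} and which moduli of eigenvalues \cite{T2} can occur. These are existence theorems, and they do not tell whether a given pair $(T,g)$ generates a frame.

Let $g$ be cyclic and $\|T\|=1$, and let $\mu$ be the scalar spectral measure of the pair. In $L^2(\mu)$ the vector $x_n$ becomes
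\[
u_n(z)=\frac{z^n}{\sqrt{m_n}},\qquad m_n=\int|z|^{2n}\,d\mu=\|T^ng\|^2.
\]
The following question was raised in \cite[Section 1]{T1} and left open there.

\begin{problem}\label{prob}
For which measures $\mu$ is $(u_n)_{n\ge0}$ a frame for $L^2(\mu)$?
\end{problem}

It is known \cite{Yu,T1} that $\mu=\sum_jw_j\delta_{\lambda_j}$ is necessary, with distinct points $\lambda_j\in\D$ tending to the circle. Testing the frame inequalities on the eigenvectors gives a second necessary condition,
\begin{equation}\label{eq:bal}
0<\inf_j\sum_{n\ge0}\frac{w_j|\lambda_j|^{2n}}{m_n}\le\sup_j\sum_{n\ge0}\frac{w_j|\lambda_j|^{2n}}{m_n}<\infty .
\end{equation}
We call a measure with these properties \emph{balanced}.

What remains is a comparison between the eigenvalues and the available times. Represent the time $n$ by a unit mass spread evenly over the circle of radius $\|T^{n+1}g\|/\|T^ng\|$, and let $\nu$ be the sum of these masses. The \emph{Jensen density} $D(\Lambda)$ of $\Lambda=\{\lambda_j\}$ is the infimum of the $\alpha>0$ such that
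\begin{equation}\label{eq:intro}
\sum_{\lambda_i\in A,\ i\ne j}G_A(\lambda_j,\lambda_i)\le\alpha\int_AG_A(\lambda_j,z)\,d\nu(z)+C
\end{equation}
for some $C$, all annuli $A=\{r<|z|<r'\}$ with $r<r'<1$ and $r$ close enough to $1$, and all $\lambda_j\in A$. Here $G_A$ is the Green function of $A$. For every balanced measure we prove (Corollary~\ref{cor:op})
\[
D(\Lambda)<1\quad\Longrightarrow\quad(u_n)\text{ is a frame}\quad\Longrightarrow\quad D(\Lambda)\le1 .
\]

The value $D(\Lambda)=1$ is governed by the sequence $(m_n)$. The only obstruction to an exact criterion is what we call a \emph{deep corner}: a long stretch on which $m_n$ is geometric up to a bounded factor, with an abrupt change of rate at both ends. If $(m_n)$ has no deep corners, then
\[
(u_n)\text{ is a frame}\quad\Longleftrightarrow\quad\mu\text{ is balanced and }D(\Lambda)<1 .
\]
If it has deep corners, this equivalence fails for some measure with comparable moments (Theorem~\ref{thm:final}).

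Thus Problem~\ref{prob} is solved except in one case, namely $D(\Lambda)=1$ in the presence of deep corners. We do not decide that case. We show that for such moments the problem contains that of describing all Riesz sequences of exponentials on an interval (Proposition~\ref{prop:exp}).

These statements follow from theorems on interpolation (Theorems~\ref{thm:nec}, \ref{thm:suff} and \ref{thm:strict}). They apply to the Bergman space $A^2(\rho)$ of every finite rotation invariant measure $\rho$ on $\D$ with noncompact support. No regularity is assumed. In particular, $D(\Lambda)<1$ characterizes the interpolating sequences for every doubling weight, and for every weight $e^{-v}$ with $v$ radial and subharmonic (Proposition~\ref{prop:ex}).

\subsection*{Literature context}

Interpolating sequences for the Hardy space were described by Carleson and by Shapiro and Shields; see \cite{Gar}. Seip \cite{S93} proved the density theorem for Bergman spaces with standard weights. Borichev, Dhuez and Kellay \cite{BDK} treated smooth, rapidly decreasing radial weights, under regularity conditions on the Laplacian of their logarithm. Seip \cite{S13} treated continuous weights with $w(1-t)\ge cw(1-2t)$. These are the closest earlier results. They also cover sampling, which we do not consider. Their weights belong to the two classes just mentioned. We know of no earlier description for either class as a whole. For the doubling class in general, see \cite{PR}.

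Densities defined by Jensen's formula go back to \cite{S93}, and general domains are used for this purpose in \cite{OS}. The proof of Lemma~\ref{lem:jensen} follows Seip's argument. Writing a radial norm as a sum over selected circles is also a known device \cite{Lus,S13}, and local scales such as our $\tau$ come from the work of Yulmukhametov; see \cite{IY}.

Sufficiency is usually proved by atomizing a Riesz measure or by solving a $\bar\partial$ equation \cite{BO,BDK,S13}, and this is where regularity enters. We solve the problem on one annulus at a time, truncate the Laurent series, and correct the errors by iteration. Applied to a slightly smaller weight, the same procedure gives the strict inequality.

The examples in Section~\ref{sec:5} use an idea from \cite{KP}: roots of unity on a circle that dominates the orbit during an interval of time. For Riesz sequences of exponentials, see \cite{HNP}.

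\section{The maximal term}\label{sec:2}

A positive sequence $m=(m_n)_{n\ge0}$ is \emph{admissible} if $m_n\to0$ and the numbers
\[
r_n=\sqrt{m_{n+1}/m_n}
\]
are nondecreasing with limit $1$. The moments of a finite positive measure on $\D$ with noncompact support are admissible \cite[Lemma 3.1]{T1}. Fix an admissible $m$, and let
\[
\HH=\Big\{f=\sum a_nz^n:\ \|f\|^2=\sum|a_n|^2m_n<\infty\Big\},\qquad K(z,w)=\sum_{n\ge0}\frac{(z\overline w)^n}{m_n}.
\]
For the moments of a rotation invariant measure $\rho$, this is $A^2(\rho)$.

Throughout, $\Lambda$ is an infinite subset of $\D$ with no accumulation point in $\D$. It is \emph{interpolating} if $f\mapsto(f(\lambda)K(\lambda,\lambda)^{-1/2})$ maps $\HH$ boundedly onto $\ell^2(\Lambda)$. Equivalently, the normalized kernels at $\Lambda$ form a Riesz sequence. Unless stated otherwise, constants depend only on $m$ and $\Lambda$.

We use the variable $t=\log|z|<0$, and write $\|f\|_t^2$ for the mean of $|f|^2$ on $|z|=e^t$. The logarithm of the maximal term is
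\[
\phi(t)=\max_{n\ge0}\big(nt-\tfrac12\log m_n\big)=-\tfrac12\log m_0+\sum_{n\ge0}(t-\log r_n)_+ .
\]
It is convex and nondecreasing, and $\phi(t)\to\infty$ as $t\to0$. A \emph{gap function} is a function $h=\phi-\ell$, with $\ell$ affine, that is nonnegative on $(-\infty,0)$ and vanishes somewhere. One example is
\[
h_n(t)=\phi(t)-nt+\tfrac12\log m_n,
\]
which vanishes at $\log r_n$. Note that $|u_n(z)|=e^{\phi(t)-h_n(t)}$.

For a compact interval $I\subset(-\infty,0)$, let $\ell_I$ be the affine function that agrees with $\phi$ at the endpoints. Set
\[
\dev_I(t)=\ell_I(t)-\phi(t),\qquad\dev I=\max_I\dev_I,\qquad A_I=\{z:\log|z|\in\operatorname{int}I\}.
\]
The quantity $\dev I$ increases with $I$, and $\phi-\ell_I+\dev I$ is a gap function. Every gap function $h$ lies below its chord over $I$ by exactly $\dev_I$, so
\begin{equation}\label{eq:osc}
\max_Ih-\min_Ih\ge\dev I .
\end{equation}
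For $0\le\alpha\le1$, rounding the slope of $\alpha\ell_I$ gives a monomial $E(z)=cz^n$ with
\begin{equation}\label{eq:mono}
\big|\log|E(z)|-\alpha\ell_I(t)\big|\le1,\qquad-1\le t<0 .
\end{equation}

Define the local scale $\tau=\tau(t)\in(0,|t|)$ by
\begin{equation}\label{eq:tau}
\phi(t+\tau)+\phi(t-\tau)-2\phi(t)=\sum_{n\ge0}\big(\tau-|t-\log r_n|\big)_+=1 .
\end{equation}
The second expression shows that $\tau$ is $1$-Lipschitz.

\begin{lem}\label{lem:scale}
Let $-1\le t<0$ and $\tau=\tau(t)$.
\begin{enumerate}
\item If $h$ is a gap function and $0\le\theta\le1$, then $|h(t\pm\theta\tau)-h(t)|\le\theta(h(t)+1)$.
\item If $\dev[t-y,t+y]\le R$ and $R\ge1$, then $y\le2R\tau$.
\item There is $x\in\mathbb R$ with $h_n(t)\ge|n-x|\tau-\frac12$ for all $n$.
\item There is a set $W(t)$ of $\lceil1/\tau\rceil$ consecutive integers on which $h_n(t)\le1$.
\item $K(z,z)\asymp e^{2\phi(t)}/\tau$ for $|z|=e^t$.
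\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:tau}, $h(t\pm\tau)\le2h(t)+1$, and (1) follows by convexity. For $y\ge\tau$, the second difference of $\phi$ with step $y$ is at least $y/\tau$. This gives (2).

Let $x$ be the slope of the chord over $[t-\tau,t+\tau]$. Then
\[
0\le h_n(t\pm\tau)=h_n(t)+\tfrac12\pm(x-n)\tau,
\]
which is (3).

We have $h_{n+1}(t)-h_n(t)=\log r_n-t$. By \eqref{eq:tau}, this has modulus less than $\tau$ on a range $n_1\le n<n_2$ with $n_2-n_1\ge1/\tau$. It is negative before that range and positive after it. So the minimum value $0$ of $h_n(t)$ is attained in $[n_1,n_2]$, and (4) follows.

Finally, $K(z,z)=e^{2\phi(t)}\sum_ne^{-2h_n(t)}$, so (3) and (4) give (5).
\end{proof}

We next cut the $t$-axis into \emph{blocks} $J_k=[s_k,s_{k+1}]$, defined by
\[
s_0=-\tfrac12,\qquad\dev J_k=1 .
\]
Then $s_k\uparrow0$. Put $k(t)=k$ for $s_k\le t<s_{k+1}$, and $k(t)=0$ for $t<s_0$. Let
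\[
J_k^+=[s_k-\tau(s_k),\,s_{k+1}+\tau(s_{k+1})],\qquad H_k=\phi-\ell_{J_k}+1 .
\]
The gap function $H_k$ equals $1$ at the endpoints of $J_k$ and vanishes at an interior point. By Lemma~\ref{lem:scale}(1), $H_k\le3$ on $J_k^+$. Hence $\dev J_k^+\le3$.

\begin{lem}\label{lem:blocks}
The blocks have the following properties.
\begin{enumerate}
\item If a gap function $h$ vanishes at $t_0$, then $h(t)\ge|k(t)-k(t_0)|-1$.
\item $\tau(s_k)$ and $\tau(s_{k+1})$ are at most $|J_k|$. Thus $J_k^+\subset J_{k-1}\cup J_k\cup J_{k+1}$ for $k\ge1$.
\item For $t\in J_k$, we have $\tau(t)\le\dist(t,\partial J_k^+)\le6\tau(t)$.
\item For $f$ analytic in $\D$, set $N_k(f)=\sup_{t\in J_k}\|f\|_te^{-\phi(t)}$. Then
\[
\|f\|_te^{-\phi(t)}\le\|f\|\quad(t<0),\qquad\|f\|^2\asymp\sum_{k\ge0}N_k(f)^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
A gap function is monotone on either side of its zero. By \eqref{eq:osc}, it grows by at least $1$ across each block between $t_0$ and $t$. This proves (1). In particular, a gap function vanishing at one end of $J_k$ is at least $1$ at the other end, which gives (2). Part (3) follows from the Lipschitz property of $\tau$ and Lemma~\ref{lem:scale}(2).

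For (4), write
\[
\|f\|_t^2e^{-2\phi(t)}=\sum_n|a_n|^2m_ne^{-2h_n(t)} .
\]
The two upper bounds follow from $h_n\ge0$ and (1). If $\log r_n\in J_k$, the chord of $h_n$ over $J_k$ is at most $1$ at $\log r_n$. So $h_n\le1$ at $s_k$ or at $s_{k+1}$. This covers all but finitely many $n$, and gives the lower bound for $\sum N_k(f)^2$.
\end{proof}

\begin{lem}\label{lem:finite}
An interpolating set remains interpolating when finitely many points are added.
\end{lem}

\begin{proof}
Let $w\notin\Lambda$. Take $f\in\HH$ equal to $1$ at some $\lambda_0\in\Lambda$ and to $0$ on the rest of $\Lambda$. Divide $(z-\lambda_0)f$ by the highest possible power of $z-w$. The quotient lies in $\HH$ by Lemma~\ref{lem:blocks}(4). It vanishes on $\Lambda$ but not at $w$, so $\Lambda\cup\{w\}$ is interpolating.
\end{proof}

We say that $m$ has \emph{deep corners} if there are $R$ and points $-1\le a_q<c_q<b_q<0$, $q\ge1$, such that
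\[
\dev[a_q,c_q]\le R,\qquad\dev[c_q,b_q]\le R,\qquad\dev[a_q,b_q]\longrightarrow\infty .
\]
In this situation $b_q\to0$, hence $c_q\to0$, hence $a_q\to0$. We usually omit the index $q$. Let $x^-\le x^+$ be the slopes of the chords over $[a,c]$ and $[c,b]$, and put
\[
d=x^+-x^-,\qquad y=\min(c-a,\,b-c).
\]

\begin{lem}\label{lem:corner}
Along a sequence of deep corners, $dy\to\infty$ and eventually $1\le d\tau(c)\le1+2R$. For $x^-\le n\le x^+$,
\begin{equation}\label{eq:in}
h_n(c)\le R,\qquad h_n(t)\ge\min(n-x^-,\,x^+-n)\,|t-c|-R\quad(t<0).
\end{equation}
For every $n$,
\begin{equation}\label{eq:out}
h_n(c)\ge y\dist(n,[x^-,x^+]).
\end{equation}
\end{lem}

\begin{proof}
Let $V(t)=\phi(c)+\max_\pm x^\pm(t-c)$. Then $\phi\le V$ on $[a,b]$, and $\phi\ge V-R$ everywhere. Hence $\dev[a,b]\le dy+R$. Also, the second difference of $\phi$ at $c$ with step $s\le y$ lies between $ds-2R$ and $ds$. This proves the first two assertions.

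For $x^-\le n\le x^+$, the inequality $\phi\ge V-R$ gives
\[
h_n(t)\ge h_n(c)+\min(n-x^-,x^+-n)|t-c|-R .
\]
This contains \eqref{eq:in}; for the bound on $h_n(c)$, take $t=\log r_n$. Finally, \eqref{eq:out} follows from
\[
0\le h_n(b)=h_n(c)+(x^+-n)(b-c)
\]
and the corresponding identity at $a$.
\end{proof}

So at a deep corner the terms of the series $K(e^c,e^c)$ are comparable on $[x^-,x^+]$ and drop abruptly outside. The usual weights do not behave in this way.

\begin{prop}\label{prop:ex}
An admissible sequence has no deep corners in each of the following cases.
\begin{enumerate}
\item It is doubling: $m_n\le Cm_{2n}$.
\item The numbers $\Delta_n=\log(m_{n-1}m_{n+1}/m_n^2)$ satisfy $\Delta_n\le C\Delta_{n'}$ for $n\ge n'$.
\item $m_n=\int_\D|z|^{2n}e^{-v}\,dA$, where $v$ is radial and subharmonic.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose there are deep corners. Put $n=\lfloor x^+\rfloor$ and $l=\lfloor d/3\rfloor$. By Lemma~\ref{lem:corner}, $h_j(c)\le R$ for $n-2l\le j\le n$, while
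\begin{equation}\label{eq:blow}
h_{n+\lfloor\kappa l\rfloor}(c)\longrightarrow\infty\quad\text{for each fixed }\kappa>0 .
\end{equation}

In case (1), $n-l\ge n/2$, so
\[
R\ge h_n(c)-h_{n-l}(c)=l|c|+\tfrac12\log(m_n/m_{n-l})\ge ly-C .
\]
This contradicts $dy\to\infty$.

In case (2), consider second differences of $j\mapsto h_j(c)$ with step $l$. They are positive combinations of the $\Delta_j$. The one centered at $n-l$ is at most $2R$, so the one centered at $n$ is at most $2CR$. This contradicts \eqref{eq:blow}.

In case (3), $m_n=\int e^{2nt}w(t)\,dt$ with $w$ log-concave. Give $t$ the probability density $e^{2nt}w(t)/m_n$, and let $X=2l(t-c)$. Then
\[
\mathbb E\,e^{jX/l}=\exp\big(2h_{n+j}(c)-2h_n(c)\big).
\]
Thus $\mathbb Ee^{-X}$ and $\mathbb Ee^{-2X}$ lie in $[e^{-2R},e^{2R}]$. The Paley--Zygmund and Markov inequalities give $\mathbb P(|X|\le C)\ge1/C$, with $C$ depending only on $R$. A log-concave density with this property has uniformly exponential tails. So $\mathbb Ee^{\kappa|X|}$ is bounded for some $\kappa=\kappa(R)>0$, contrary to \eqref{eq:blow}.
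\end{proof}

\section{The Jensen density}\label{sec:3}

For $\lambda\in\Lambda$, write $t_\lambda=\log|\lambda|$, $\tau_\lambda=\tau(t_\lambda)$ and $\phi_\lambda=\phi(t_\lambda)$. Let $\Lambda_k$ consist of the points with $s_k\le t_\lambda<s_{k+1}$, and let $G_I$ be the Green function of $A_I$.

The measure $\nu$ of Section~\ref{sec:1} is the Riesz measure of $\phi(\log|z|)$. Its Green potential in $A_I$ is therefore $\dev_I(\log|z|)$. So $D(\Lambda)$ is the infimum of the $\alpha>0$ for which there are $C$ and $t_*<0$ with
\begin{equation}\label{eq:D}
\sum_{\lambda'\in\Lambda\cap A_I,\ \lambda'\ne\lambda}G_I(\lambda,\lambda')\le\alpha\dev_I(t_\lambda)+C
\qquad\big(I\subset(t_*,0),\ \lambda\in\Lambda\cap A_I\big).
\end{equation}
The density, the interpolation property and the presence of deep corners do not change if $m$ is replaced by a comparable admissible sequence.

We will need the weights $\alpha\phi$ with $\frac12\le\alpha\le1$. For such $\alpha$, set
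\[
M_t(f)=\|f\|_te^{-\alpha\phi(t)},\qquad[\xi]_k^2=\sum_{\lambda\in\Lambda_k}\tau_\lambda|\xi(\lambda)|^2e^{-2\alpha\phi_\lambda}.
\]

\begin{lem}\label{lem:emb}
Suppose $D(\Lambda)<\infty$. There are $k_0\ge1$ and $C$ with the following property. Let $k\ge k_0$, $0<\theta\le1$ and $I=[a,b]\subset[-1,0)$. Let $\Lambda'$ be the set of $\lambda\in\Lambda_k$ with $[t_\lambda-\theta\tau_\lambda,t_\lambda+\theta\tau_\lambda]\subset I$. If $f$ is analytic on $\overline{A_I}$ and $\frac12\le\alpha\le1$, then
\begin{align}
\sum_{\lambda\in\Lambda'}\tau_\lambda|f(\lambda)|^2&\le\frac C\theta\big(\|f\|_a^2+\|f\|_b^2\big),\label{eq:emb1}\\
\sum_{\lambda\in\Lambda'}\tau_\lambda|f(\lambda)|^2e^{-2\alpha\phi_\lambda}&\le\frac C\theta\sup_{t\in I\cap J_k^+}M_t(f)^2 .\label{eq:emb2}
\end{align}
\end{lem}

\begin{proof}
\textbf{1.} We claim that for large $k$ and every arc $U$ of the unit circle,
\begin{equation}\label{eq:box}
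\sum\big\{\tau_\lambda:\ \lambda\in\Lambda_k,\ \lambda/|\lambda|\in U,\ \tau_\lambda\le|U|\big\}\le C|U| .
\end{equation}
Put $y_\lambda=\dist(t_\lambda,\partial J_k^+)$, which is comparable to $\tau_\lambda$. We treat the points for which this distance is attained at the left endpoint. The others are handled in the same way.

Fix such a point $\lambda$, and let $I_\lambda=[t_\lambda-y_\lambda,t_\lambda+y_\lambda]\subset J_k^+$. Since $\dev I_\lambda\le3$, the sum in \eqref{eq:D} for $I_\lambda$ is bounded. The Green function of an annulus dominates that of its covering strip. For the strip $|\Re w|<y$ and the pole $0$, the latter is
\[
\operatorname{artanh}\frac{\cos(\pi\Re w/2y)}{\cosh(\pi\Im w/2y)} .
\]
Hence $G_{I_\lambda}(\lambda,\lambda')\ge y_{\lambda'}/(3y_\lambda)$ for each of our points $\lambda'$ with $y_{\lambda'}\le y_\lambda$ whose argument is within $y_\lambda$ of that of $\lambda$. The sum of $y_{\lambda'}$ over these points is therefore at most $Cy_\lambda$.

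Among the points in \eqref{eq:box}, choose $\lambda$ with the largest $y_\lambda$, remove the points just described, and repeat. The arcs of length $y_\lambda$ centered at the chosen points $\lambda/|\lambda|$ are disjoint. They have centers in $U$ and length at most $6|U|$, so their total length is at most $7|U|$. This proves \eqref{eq:box}.

\textbf{2.} A point of $\Lambda'$ at distance at most $\varepsilon$ from $\partial A_I$ has $\tau_\lambda\le C\varepsilon/\theta$. By \eqref{eq:box}, $\sum_{\Lambda'}\tau_\lambda\delta_\lambda$ is a Carleson measure with constant $C/\theta$, both for $|z|<e^b$ and for $|z|>e^a$. Apply Carleson's embedding theorem \cite[Chapter II]{Gar} to the two halves of the Laurent series of $f$. This gives \eqref{eq:emb1}.

For \eqref{eq:emb2}, take $E$ as in \eqref{eq:mono} for the interval $J_k^+$, and apply \eqref{eq:emb1} to $f/E$ on $I\cap J_k^+$.
\end{proof}

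\begin{lem}\label{lem:jensen}
Let $\frac12\le\alpha\le1$, $k_1\ge0$ and $\Lambda'=\bigcup_{k\ge k_1}\Lambda_k$. Suppose that for each $\lambda\in\Lambda'$ there is $F$, analytic in $\D$, with
\[
F(\lambda)=\tau_\lambda^{-1/2}e^{\alpha\phi_\lambda},\qquad F=0\text{ on }\Lambda'\setminus\{\lambda\},\qquad\sup_{-1\le t<0}M_t(F)\le C,
\]
where $C$ does not depend on $\lambda$. Then $D(\Lambda)\le\alpha$.
\end{lem}

\begin{proof}
On $[t-\tau(t),t+\tau(t)]$, the function $\phi$ is within $1$ of an affine function $\ell$. The sub-mean value inequality for $|F(e^w)|^2e^{-2\alpha\ell(\Re w)}$ on a disk of radius $\tau(t)$ gives
\begin{equation}\label{eq:point}
|F(z)|^2e^{-2\alpha\phi(t)}\le C/\tau(t),\qquad t=\log|z|\ge s_0 .
\end{equation}

Let $I\subset(s_{k_1},0)$ and $\lambda\in A_I$, and let $\omega$ be the harmonic measure of $A_I$ at $\lambda$. Consider an endpoint $t$ of $I$. If $|t-t_\lambda|\ge\tau_\lambda/2$, comparison with a Poisson kernel shows that $\omega$ has density at most $C/\tau_\lambda$ on $|z|=e^t$. Otherwise $\tau(t)\ge\tau_\lambda/2$, and we use \eqref{eq:point}. In both cases the circle contributes at most $C/\tau_\lambda$ to $\int|F|^2e^{-2\alpha\phi}\,d\omega$.

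Since $\int\phi\,d\omega=\ell_I(t_\lambda)$, the Poisson--Jensen formula and the concavity of the logarithm give
\[
\log|F(\lambda)|+\sum_{\lambda'\ne\lambda}G_I(\lambda,\lambda')\le\int\log|F|\,d\omega\le\alpha\ell_I(t_\lambda)+\tfrac12\log\frac C{\tau_\lambda}.
\]
This is \eqref{eq:D}.
\end{proof}

\begin{thm}\label{thm:nec}
If $\Lambda$ is interpolating, then $D(\Lambda)\le1$.
\end{thm}

\begin{proof}
By the open mapping theorem, Lemma~\ref{lem:scale}(5) and Lemma~\ref{lem:blocks}(4), the hypothesis of Lemma~\ref{lem:jensen} holds with $\alpha=1$.
\end{proof}

\section{From annuli to the disk}\label{sec:4}

The next proposition turns solutions on annuli into solutions on the disk. The local solutions may be very large, provided they are small near the two ends. It is essential that the required smallness does not depend on the number $L$ of blocks, or on $\alpha$.

\begin{prop}\label{prop:glue}
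Suppose $D(\Lambda)<\infty$. There is $\eta>0$, depending only on $m$ and $\Lambda$, with the following property. Fix $\frac12\le\alpha\le1$, $0<\theta\le1$, $L\ge1$, $C_0>0$ and $k_1\ge k_0$.

Assume that for every $k\ge k_1$ and every $\xi$ on $\Lambda_k$ with $[\xi]_k=1$, there are points $t_-\in[s_0,s_k]$ and $t_+\ge s_{k+1}$ with $|k(t_\pm)-k|\le L$, and a function $f$ analytic for
\[
t_--\theta\tau(t_-)\le\log|z|\le t_++\theta\tau(t_+),
\]
such that
\begin{enumerate}
\item $f=\xi$ on $\Lambda_k$, and $f(\lambda)=0$ for all other $\lambda\in\Lambda$ with $t_-\le t_\lambda\le t_+$;
\item $M_t(f)\le C_0$ for $t_-\le t\le t_+$;
\item $M_t(f)\le\eta\sqrt\theta$ at the four points $t_-\pm\theta\tau(t_-)$ and $t_+\pm\theta\tau(t_+)$.
\end{enumerate}
Then there are $\gamma,C_1>0$ such that each of these $\xi$ extends to a function $F$, analytic in $\D$, that vanishes on $\Lambda_j$ for $j\ge k_1$, $j\ne k$, and satisfies
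\begin{equation}\label{eq:decay}
M_t(F)\le C_1e^{-\gamma|k(t)-k|},\qquad-1\le t<0 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{1.} Write $f^{\ge N}$ and $f^{<N}$ for the two parts of the Laurent series of $f$ cut at $N$. Let $t_0$ be one of $t_\pm$, and let $h$ be a gap function vanishing at $t_0$. Let $x\ge0$ be the slope of $\phi-h$, and put $N=\lfloor\alpha x\rfloor$.

For $t'=t_0+\theta\tau(t_0)$ and $-1\le t\le t'$, we have $\|f^{\ge N}\|_t\le e^{N(t-t')}\|f\|_{t'}$. Since $h(t')\le1$,
\[
N(t-t')+\alpha\phi(t')-\alpha\phi(t)=\alpha h(t')-\alpha h(t)+(\alpha x-N)(t'-t)\le2-\alpha h(t).
\]
By (3) and Lemma~\ref{lem:blocks}(1),
\begin{equation}\label{eq:tail}
M_t(f^{\ge N})\le C\eta\sqrt\theta\,e^{-|k(t)-k(t_0)|/2},\qquad-1\le t\le t_0+\theta\tau(t_0).
\end{equation}
The same computation with $t'=t_0-\theta\tau(t_0)$ gives this bound for $f^{<N}$, in the range $t\ge t_0-\theta\tau(t_0)$.

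\textbf{2.} Let $0\le N_-\le N_+$ be the integers attached to $t_-$ and $t_+$. Let $P$ be the polynomial formed by the terms of $f$ with $N_-\le n<N_+$. Then
\[
P=\begin{cases}f^{\ge N_-}-f^{\ge N_+},&t<t_-,\\
f-f^{<N_-}-f^{\ge N_+},&t_-\le t\le t_+,\\
f^{<N_+}-f^{<N_-},&t>t_+.\end{cases}
\]
Each tail appears only in a range where it was estimated in step 1. Together with (2), this gives
\[
M_t(P)\le C'e^{-|k(t)-k|/2},
\]
where $C'$ depends on $C_0$ and $L$.

Extend $\xi$ by zero to $\Lambda$. By (1), the error $\xi-P$ at each point is a signed sum of two tails. Since $\tau$ is $1$-Lipschitz, the functions $t\pm\theta\tau(t)$ are nondecreasing. So if $t_\lambda\le t_0$, the whole interval $[t_\lambda-\theta\tau_\lambda,t_\lambda+\theta\tau_\lambda]$ lies in the range of \eqref{eq:tail}, and similarly on the other side. We may therefore apply \eqref{eq:emb2} to each tail. For $j\ge k_0$, this yields
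\[
[\xi-P]_j\le C\eta\big(e^{-|j-k(t_-)|/2}+e^{-|j-k(t_+)|/2}\big).
\]
Hence, for $0<\gamma\le\frac14$,
\begin{equation}\label{eq:contract}
\sum_{j\ge k_1}e^{\gamma|j-k|}[\xi-P]_j\le C_2\,\eta\,e^{\gamma L},
\end{equation}
where $C_2$ depends only on $m$ and $\Lambda$. Take $\eta=1/(4C_2)$, and then take $\gamma$ so small that $e^{\gamma L}\le2$.

\textbf{3.} Fix $k$. For data $\xi$ on $\bigcup_{j\ge k_1}\Lambda_j$, set
\[
\|\xi\|_*=\sum_{j\ge k_1}e^{\gamma|j-k|}[\xi]_j .
\]
If this is finite, apply step 2 to each block of $\xi$ and add the results. We obtain a function $P_\xi$, analytic in $\D$, with
\[
M_t(P_\xi)\le C'\|\xi\|_*\,e^{-\gamma|k(t)-k|},\qquad\|\xi-P_\xi\|_*\le\tfrac12\|\xi\|_* .
\]
Repeat with $\xi-P_\xi$ in place of $\xi$, and so on. The sum of the resulting functions converges locally uniformly. It takes the prescribed values and satisfies \eqref{eq:decay}.
\end{proof}

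\begin{thm}\label{thm:suff}
If $D(\Lambda)<1$, then $\Lambda$ is interpolating.
\end{thm}

\begin{proof}
Suppose \eqref{eq:D} holds with a coefficient $\alpha_0<1$. We verify the hypothesis of Proposition~\ref{prop:glue} with $\alpha=1$. Let $R\ge2$ be a large number, to be fixed below. The constants $C$ in steps 1 and 2 do not depend on $R$.

\textbf{1.} Let $I=\{t:H_k(t)\le R+1\}$. By Lemma~\ref{lem:blocks}(1), this is a compact interval, and it lies in $(\max(t_*,s_0),0)$ when $k$ is large. Also $J_k^+\subset I$ and $\dev I=R+1$.

For a suitable $\kappa\in[0,1)$, there is a single-valued function $B$, analytic on $\overline{A_I}$, with
\[
\log|B(z)|=\kappa\log|z|-\sum_{\lambda\in\Lambda\cap A_I}G_I(z,\lambda).
\]
In particular, $|B|\le1$. Near its pole,
\begin{equation}\label{eq:radius}
G_I(z,\lambda)=\log\frac{\varrho_I(\lambda)}{|z-\lambda|}+o(1),\qquad\varrho_I(\lambda)\le C\dist(t_\lambda,\partial I).
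\end{equation}
The bound on $\varrho_I$ comes from comparison with a disk and with the exterior of a disk. By Lemma~\ref{lem:scale}(2), $\dist(t_\lambda,\partial I)\le2(R+1)\tau_\lambda$. So \eqref{eq:D} gives
\[
|B'(\lambda)|^{-1}\le CRe^{\alpha_0R}\tau_\lambda,\qquad\lambda\in\Lambda_k .
\]

\textbf{2.} By \eqref{eq:mono}, there is a monomial $E$ with $|E|\asymp e^{\phi-H_k}$ for $-1\le t<0$. Given $\xi$ with $[\xi]_k=1$, define
\[
f=EBS,\qquad S(z)=\sum_{\lambda\in\Lambda_k}\frac{\beta_\lambda}{z-\lambda},\qquad\beta_\lambda=\frac{\xi(\lambda)}{E(\lambda)B'(\lambda)} .
\]
Then $f$ is analytic on $\overline{A_I}$. It equals $\xi$ on $\Lambda_k$ and vanishes at the other points of $\Lambda\cap A_I$. Moreover,
\[
\Big(\sum|\beta_\lambda|^2/\tau_\lambda\Big)^{1/2}\le CRe^{\alpha_0R}.
\]

On the outer circle of $A_I$, the function $S$ has only negative frequencies, and
\[
\frac1{2\pi i}\oint S(z)p(z)\,dz=\sum\beta_\lambda p(\lambda)
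\]
for every polynomial $p$. By duality and \eqref{eq:emb1} with $\theta=1$, the norm of $S$ on this circle is at most $CRe^{\alpha_0R}$. The inner circle is treated with polynomials in $1/z$. Since $\|BS\|_t^2$ is convex in $t$, we conclude that
\[
M_t(f)\le CRe^{\alpha_0R-H_k(t)},\qquad t\in I .
\]

Let $t_-<t_+$ be the solutions of $H_k=R$, and take $\theta=1/(R+1)$ and $L=R+1$. By Lemma~\ref{lem:scale}(1), $|H_k-R|\le1$ at the four points in condition (3). So these points lie in $I$, and there
\[
M_t(f)\le CRe^{-(1-\alpha_0)R}.
\]
Fix $R$ so that this is at most $\eta\sqrt\theta$, and then fix a large $k_1$. Proposition~\ref{prop:glue} applies.

\textbf{3.} Let $\xi$ be data on $\Lambda'=\bigcup_{k\ge k_1}\Lambda_k$ with $\sum[\xi]_k^2<\infty$. Solve for each block separately, and let $F$ be the sum of the solutions. Then $F=\xi$ on $\Lambda'$, and
\[
N_j(F)\le C\sum_ke^{-\gamma|j-k|}[\xi]_k .
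\]
Thus $F\in\HH$, by Young's inequality and Lemma~\ref{lem:blocks}(4). Conversely, \eqref{eq:emb2} and Lemma~\ref{lem:blocks} give $\sum_{k\ge k_1}[F]_k^2\le C\|F\|^2$ for all $F\in\HH$. By Lemma~\ref{lem:scale}(5), $\Lambda'$ is interpolating. So is $\Lambda$, by Lemma~\ref{lem:finite}.
\end{proof}

The same proposition now improves Theorem~\ref{thm:nec}. We show that an interpolating set is still interpolating for a slightly smaller weight.

\begin{thm}\label{thm:strict}
Suppose $m$ has no deep corners. If $\Lambda$ is interpolating, then $D(\Lambda)<1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:nec}, $D(\Lambda)<\infty$. Let $L$ be a large integer, to be fixed below. For $k>L$, put
\[
I=J_{k-L}\cup\dots\cup J_{k+L}.
\]
As there are no deep corners, induction on the number of blocks shows that $\dev I\le R$, where $R$ depends on $L$ but not on $k$. Choose $\alpha\in[\frac12,1)$ with $(1-\alpha)R\le1$. By \eqref{eq:mono}, there is a monomial $E$ with
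\[
|E|\asymp e^{(1-\alpha)\phi}\quad\text{on }\overline{A_I},
\]
and the constants here are absolute.

Let $[\xi]_k=1$, for this $\alpha$. There is $f_0\in\HH$ that equals $E\xi$ on $\Lambda_k$, vanishes on the rest of $\Lambda$, and has $\|f_0\|\le C$. Put $f=f_0/E$. Then
\[
M_t(f)\le CN_j(f_0)\quad\text{for }t\in J_j\subset I,\qquad\sum_jN_j(f_0)^2\le C .
\]
None of these constants depends on $L$.

By the pigeonhole principle, each of the ranges $k<j\le k+L$ and $k-L<j\le k$ contains an index with
\[
N_{j-1}(f_0)^2+N_j(f_0)^2\le C/L .
\]
Let $t_+$ and $t_-$ be the corresponding points $s_j$. By Lemma~\ref{lem:blocks}(2), $s_j\pm\tau(s_j)\in J_{j-1}\cup J_j$. So $M_t(f)\le C/\sqrt L$ at the four points $t_-\pm\tau(t_-)$ and $t_+\pm\tau(t_+)$.

Fix $L$ with $C/\sqrt L\le\eta$. Then Proposition~\ref{prop:glue} applies with $\theta=1$. Used with data supported at one point, it gives the hypothesis of Lemma~\ref{lem:jensen}. Hence $D(\Lambda)\le\alpha<1$.
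\end{proof}

\subsection{Operator consequences}

Let $T$ be normal with $\|T\|=1$. Let $g$ be cyclic, with scalar spectral measure $\mu$, and put $m_n=\|T^ng\|^2$. We use two facts from \cite[Theorems 2.3 and 2.5]{T1}; for the first, see also \cite{Yu}.
\begin{itemize}
\item If $(x_n)$ is a frame, then $\mu=\sum_jw_j\delta_{\lambda_j}$, where the $\lambda_j\in\D$ are distinct and have no accumulation point in $\D$.
\item For a measure of this form, $(x_n)$ is a frame if and only if $(\sqrt{w_j}\,K(\cdot,\lambda_j))$ is a Riesz sequence in $\HH$.
\end{itemize}
The sums in \eqref{eq:bal} are the squared norms of these vectors. Therefore
\begin{equation}\label{eq:red}
(x_n)\text{ is a frame}\iff\mu\text{ is balanced and }\Lambda=\{\lambda_j\}\text{ is interpolating for }\HH .
\end{equation}
Theorems~\ref{thm:nec}, \ref{thm:suff} and \ref{thm:strict} now give the following.

\begin{cor}\label{cor:op}
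If $\mu$ is balanced and $D(\Lambda)<1$, then the normalized orbit of $g$ is a frame. If the normalized orbit is a frame, then $\mu$ is balanced and $D(\Lambda)\le1$. The last inequality is strict when $(\|T^ng\|^2)$ has no deep corners.
\end{cor}

By Proposition~\ref{prop:ex}, the criterion is exact whenever $\|T^ng\|\le C\|T^{2n}g\|$. It is also exact, for instance, when $\|T^ng\|\asymp\exp(-n^\sigma)$ with $0<\sigma<1$.

\section{Realizing moment sequences}\label{sec:5}

It remains to show that the condition on corners cannot be weakened. We also show that every admissible sequence occurs, up to constants, as $\|T^ng\|^2$ for a normalized orbit frame.

For a set $\Lambda$ with all $t_\lambda\ge s_0$, put
\[
v_\lambda=\big(\tau_\lambda^{1/2}e^{-\phi_\lambda}u_n(\lambda)\big)_{n\ge0}\in\ell^2,\qquad\mu_\Lambda=\sum_{\lambda\in\Lambda}\tau_\lambda e^{-2\phi_\lambda}\delta_\lambda .
\]
By Lemma~\ref{lem:scale}(5), $\Lambda$ is interpolating exactly when $(v_\lambda)$ is a Riesz sequence. If the moments of $\mu_\Lambda$ are comparable to $m_n$, then $\mu_\Lambda$ is balanced. In that case \eqref{eq:red} says that the normalized monomials form a frame for $L^2(\mu_\Lambda)$ exactly when $(v_\lambda)$ is a Riesz sequence.

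\begin{thm}\label{thm:real}
For every admissible $m$ there is an interpolating set $\Lambda$ such that the moments of $\mu_\Lambda$ are comparable to $m_n$. If $m$ has deep corners, then $\Lambda$ can be chosen with $D(\Lambda)=1$.
\end{thm}

\begin{proof}
\textbf{1.} Let $Q\subset[s_0,0)$ contain at most two points of each block. For $t\in Q$, let $\Lambda$ contain $e^t$ times the $p_t$-th roots of unity, where $p_t\tau(t)\asymp1$. By Lemma~\ref{lem:blocks}(1),
\begin{equation}\label{eq:sumQ}
\sum_{t\in Q}e^{-h_n(t)/2}\le C .
\end{equation}
The $n$-th moment of $\mu_\Lambda$ is $m_n\sum_tp_t\tau(t)e^{-2h_n(t)}$. So the moments are comparable to $m_n$ as soon as $\min_{t\in Q}h_n(t)$ is bounded in $n$.

For finitely supported $\xi$, let $\xi_t$ be its part on the circle $t$. Then
\[
S=\sum\xi_\lambda v_\lambda=\sum_{t\in Q}S_t,\qquad S_t(n)=\tau(t)^{1/2}e^{-h_n(t)}\widehat{\xi_t}(n).
\]
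Here $\widehat{\xi_t}$ has period $p_t$, and the sum of $|\widehat{\xi_t}|^2$ over a period is $p_t\|\xi_t\|^2$. Lemma~\ref{lem:scale}(3) gives
\[
\sum_n\tau(t)e^{-h_n(t)}|\widehat{\xi_t}(n)|^2\le C\big(1+p_t\tau(t)\big)\|\xi_t\|^2 .
\]
By Cauchy--Schwarz, for arbitrary subsets $Q_n\subset Q$,
\begin{equation}\label{eq:key}
\sum_n\Big|\sum_{t\in Q_n}S_t(n)\Big|^2\le C\|\xi\|^2\sup_n\sum_{t\in Q_n}e^{-h_n(t)},
\end{equation}
where $C$ depends only on $\sup_tp_t\tau(t)$. In particular, $\|S\|\le C\|\xi\|$.

\textbf{2.} Fix $\beta>1$. Define $\sigma_0=s_0<\sigma_1<\cdots$ by $\dev[\sigma_j,\sigma_{j+1}]=\beta$. Take $Q=\{\sigma_j\}$ and $p_t=\lceil1/\tau(t)\rceil$. As in Lemma~\ref{lem:blocks}(4), $\min_jh_n(\sigma_j)\le\beta$ for large $n$. So the moments are comparable to $m_n$.

Let $n\in W(\sigma_j)$. Then $h_n(\sigma_j)\le1$, and \eqref{eq:osc} with convexity gives
\[
h_n(\sigma_{j'})\ge\beta|j-j'|,\qquad j'\ne j .
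\]
Thus the sets $W(\sigma_j)$ are disjoint. Each is a full period, so
\[
\sum_j\sum_{n\in W(\sigma_j)}|S_{\sigma_j}(n)|^2\ge e^{-2}\|\xi\|^2 .
\]
By \eqref{eq:key}, the remaining circles contribute at most $Ce^{-\beta}\|\xi\|^2$ on these sets, with $C$ absolute. For large $\beta$, the vectors $v_\lambda$ form a Riesz sequence. This proves the first assertion. We keep this value of $\beta$.

\textbf{3.} Suppose there are deep corners. Passing to a subsequence, we may assume that the intervals $[a_q,b_q]$ are disjoint and lie in $(s_0,0)$, and that no block contains two of the points $c_q$. Let $W_q$ be the set of integers in
\[
[x^-+\varepsilon d,\ x^+-\varepsilon d],\qquad\varepsilon=(dy)^{-1/2}.
\]
These sets are disjoint, and $\#W_q/d\to1$. Remove from $Q$ the points $\sigma_j$ with $|\sigma_j-c_q|<y_q/2$ for some $q$. Add the points $c_q$, with $p_{c_q}=\#W_q$.

A removed point $\sigma$ lies in the half of $[a,c]$ or of $[c,b]$ that is nearer to $c$. Comparing $h_n$ with its chord gives $h_n(c)\le2h_n(\sigma)+2R$. So the moments remain comparable to $m_n$.

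For $n\in W_q$, \eqref{eq:in} and \eqref{eq:sumQ} give
\begin{equation}\label{eq:dom}
h_n(c_q)\le R,\qquad\sum_{t\in Q\setminus\{c_q\}}e^{-h_n(t)}\le Ce^{R/2}\exp\big(-\tfrac14\sqrt{d_qy_q}\big).
\end{equation}
Write $\xi=\xi'+\xi''$, where $\xi'$ is the part on the corner circles. Restrict $S$ to $\bigcup_qW_q$ and use \eqref{eq:key}. We obtain
\[
\|\xi'\|\le C\|S\|+\varepsilon'\|\xi\|,
\]
where $C$ depends only on $R$, and $\varepsilon'$ is as small as we wish if the subsequence starts late enough. Steps 1 and 2 give $\|\xi''\|\le C(\|S\|+\|\xi'\|)$. Hence $\|\xi\|\le C\|S\|$, and $\Lambda$ is interpolating.

\textbf{4.} By Theorem~\ref{thm:nec}, $D(\Lambda)\le1$. For the reverse inequality, take a corner, and let $I=[c-y,c+y]$, $\lambda=e^c$ and $p=p_c$. Apply the Poisson--Jensen formula in $A_I$ to $f(z)=(z/\lambda)^p-1$, and let $z\to\lambda$. Each boundary circle has harmonic measure $\frac12$. With \eqref{eq:radius}, we get
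\[
\sum_{\lambda'\ne\lambda}G_I(\lambda,\lambda')\ge\tfrac12py+o(1)-\log\big(|f'(\lambda)|\varrho_I(\lambda)\big)\ge\tfrac12py-\log(py)-C .
\]
On the other hand, $\dev_I(c)\le dy/2$. Since $p/d\to1$ and $dy\to\infty$, \eqref{eq:D} fails for every $\alpha<1$.
\end{proof}

The next result shows what a criterion valid at all deep corners would have to contain.

\begin{prop}\label{prop:exp}
Suppose $m$ has deep corners, and let $\Gamma\subset\mathbb R$ be uniformly discrete. Fix a sufficiently sparse subsequence of corners in step 3 above. On the $q$-th corner circle, replace the points in the right half-plane by
\[
\exp(c_q+i\gamma/d_q),\qquad\gamma\in\Gamma_q=\Gamma\cap[-q,q],
\]
and call the resulting set $\Lambda$. Then $\mu_\Lambda$ has moments comparable to $m_n$. Its normalized monomials form a frame if and only if $(e^{i\gamma x})_{\gamma\in\Gamma}$ is a Riesz sequence in $L^2(0,1)$.
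\end{prop}

\begin{proof}
We choose the $q$-th corner after $\Gamma_q$ is fixed. Below, $o(1)$ is a quantity that can be made arbitrarily small by this choice, independently of the other corners. Each corner circle still carries $\asymp d$ points, which proves the statement on moments. The retained points form an interpolating set $\Lambda'$.

For a new point, let $v_\gamma$ be the corresponding vector, and let $\tilde v_\gamma$ be its restriction to $W_q$. By \eqref{eq:out}, $\|v_\gamma-\tilde v_\gamma\|=o(1)$. We also have
\[
\sum_{\lambda\in\Lambda'}|\langle\tilde v_\gamma,v_\lambda\rangle|^2=o(1).
\]
For points on other circles, this follows from \eqref{eq:key} and \eqref{eq:dom}. For each of the $O(d)$ retained points on the same circle, the inner product is $\tau(c)\sum_{n\in W_q}e^{-2h_n(c)}\zeta^n$, where $|\zeta|=1$ and $|1-\zeta|\ge1$. This is $O(1/d)$ by summation by parts, because $e^{-2h_n(c)}$ is unimodal in $n$.

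Next, \eqref{eq:in} and Riemann sums give
\[
\Big\|\sum_{\gamma\in\Gamma_q}\xi_\gamma e^{-i\gamma x^-/d}\,\tilde v_\gamma\Big\|^2\asymp\int_0^1\Big|\sum_{\gamma\in\Gamma_q}\xi_\gamma e^{i\gamma x}\Big|^2dx+o(1)\|\xi\|^2,
\]
with constants depending only on $R$. The exponentials satisfy the upper Riesz inequality, since $\Gamma$ is uniformly discrete.

Choose the corners so that the sum of all these errors is finite. Vectors $\tilde v_\gamma$ from different corners are orthogonal. So the Gram matrix of $(v_\lambda)_{\lambda\in\Lambda}$ is a compact perturbation of the direct sum of the Gram matrices of $(v_\lambda)_{\lambda\in\Lambda'}$ and of the families $(\tilde v_\gamma)_{\gamma\in\Gamma_q}$.

If the exponentials form a Riesz sequence, then $\Lambda$ is interpolating after finitely many points are removed, and Lemma~\ref{lem:finite} restores those points. If they do not, the lower Riesz bounds of $(v_\gamma)_{\gamma\in\Gamma_q}$ tend to zero.
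\end{proof}

We collect the results in their final form.

\begin{thm}\label{thm:final}
For an admissible sequence $m$, the following are equivalent.
\begin{enumerate}
\item $m$ has no deep corners.
\item A set $\Lambda$ is interpolating for $\HH$ if and only if $D(\Lambda)<1$.
\item For every normal operator $T$ and cyclic vector $g$ with $\|T^ng\|^2\asymp m_n$, the sequence
\[
\left(\frac{T^ng}{\|T^ng\|}\right)_{n\ge0}
\]
is a frame if and only if the scalar spectral measure is balanced and its atoms have Jensen density less than one.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems~\ref{thm:suff} and \ref{thm:strict} show that (1) implies (2). By \eqref{eq:red}, (2) implies (3).

If (1) fails, take the set $\Lambda$ with $D(\Lambda)=1$ from Theorem~\ref{thm:real}. Let $T$ be multiplication by $z$ on $L^2(\mu_\Lambda)$, and let $g=1$. Then $\|T^ng\|^2\asymp m_n$ and the normalized orbit is a frame. So (3) fails.
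\end{proof}

\end{document}
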